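\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\sr}{\sqrt\rho\,}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathcal N_0}

\title{Global Well-Posedness of the Three-Dimensional Full Compressible Navier--Stokes System with Vacuum and Critical Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
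We prove that the three-dimensional full compressible Navier--Stokes system has a unique global solution when the initial density is merely bounded and the data are close to a constant state in a norm of critical scaling. The density may jump and may vanish on open sets, the energy may be arbitrarily large, and no compatibility condition is imposed. Uniqueness requires no smallness and applies to the weak solutions of Huang and Li. For regular compatible data the solution is classical. In particular, the energy threshold in the Huang--Li theorem can be taken of order $(1+\|\na u_0\|_{L^2}^2)^{-1}$. This order, and the summation index of our velocity space $\dot B^{1/2}_{2,1}$, are optimal for the asserted bound on the density.
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\te$ of a viscous, heat-conducting ideal gas in $\mathbb R^3$ satisfy
\begin{equation}\label{ns}
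\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na P=Lu,\\
c_v\big((\rho\te)_t+\div(\rho\te u)\big)-\kappa\Delta\te=Q(u)-P\div u.
\end{cases}
\end{equation}
Here $P=R\rho\te$, $c_v=R/(\gamma-1)$,
\[
L=\mu\Delta+(\mu+\lambda)\na\div,\qquad Q(u)=\tfrac\mu2|\na u+(\na u)^{\rm tr}|^2+\lambda(\div u)^2,
\]
and the constants obey $\mu,\kappa,R>0$, $\gamma>1$, $2\mu+3\lambda\ge0$. We prescribe
\begin{equation}\label{data}
(\rho,\rho u,\rho\te)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\te_0),\qquad (\rho,u,\te)\to(1,0,1)\ \text{ as }|x|\to\infty .
\end{equation}

Away from vacuum, global solutions near equilibrium were found by Matsumura--Nishida \cite{MN} in $H^3$, by Danchin \cite{Da} in critical Besov spaces, and by Hoff \cite{Ho97} for discontinuous data. Huang--Li \cite{HL}, following the isentropic result \cite{HLX}, allowed vacuum and large oscillations. They assumed $0\le\rho_0<\bar\rho$, $\|\na u_0\|_{L^2}\le M$, and $C_0\le\ve(\bar\rho,M)$, where
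\[
C_0=\int\Big(\tfrac12\rho_0|u_0|^2+R(\rho_0\log\rho_0-\rho_0+1)+c_v\rho_0(\te_0-\log\te_0-1)+\tfrac{c_v}2\rho_0(\te_0-1)^2\Big)dx .
\]
They obtained a global weak solution with $\rho\le2\bar\rho$, and a unique classical one for regular compatible data. Lai--Xu--Zhang \cite{LXZ} worked under a weaker compatibility condition. With vacuum at infinity, global strong solutions are known for small mass \cite{WZ} and under scaling invariant smallness conditions \cite{Li,Wen,XZ1}; see \cite{XZ2} for isentropic flow with positive far-field density. These later results all take $\na u_0\in L^2$ and a density with Sobolev regularity. Critical velocities with a merely bounded density have been treated for incompressible flow \cite{Zh,HSWZ} and for pressureless flow \cite{WWX}.

Much less is known about uniqueness for a discontinuous density. For barotropic flow it has been proved for a linear pressure law \cite{Ho06,DM} and under tangential regularity of the density \cite{DFP}. For \eqref{ns}, Fanelli--Mart\'inez-Martini \cite{FM} point out that the question had remained open in Hoff's theory. They prove local well-posedness for densities that have tangential regularity and are uniformly close to a positive constant.

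In this paper we remove from \cite{HL} the smallness of the energy and the subcritical assumptions $\na u_0,\sqrt{\rho_0}(\te_0-1)\in L^2$, and we prove uniqueness for arbitrary bounded densities.

We first fix notation. Write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$, $\dot f=f_t+u\cdot\na f$, $\nu=2\mu+\lambda$, and
\[
a=\rho-1,\quad \vt=\te-1,\quad p=P-R,\quad U=(a,\rho u,\rho\vt),\quad G=\nu\div u-p,\quad\omega=\curl u .
\]
The quantities
\[
[f]_\rho=\inf_{\beta\in H^1}\big(\|\sr(f-\beta)\|_2+\|\na\beta\|_2\big),\qquad [f]=[f]_1,
\]
measure high frequencies in $L^2$ and low frequencies in $\dot H^1$. Given the data, put
\begin{equation}\label{K}
K(\ell)=\inf\Big\{\|\sqrt{\rho_0}(u_0-v)\|_2+\|\rho_0(\te_0-\Theta)\|_{H^{-1}}+\ell\|\na v\|_2+\ell[\Theta-1]_{\rho_0}\Big\},
\end{equation}
where $v\in H^1$, $\Theta\ge0$ and $\Theta-1\in L^2$. If $\rho_0-1\in L^2\cap L^\infty$ and $K$ is finite, then the initial value $U_0$ of $U$ lies in $H^{-1}$. The size of the data is
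\begin{equation}\label{N}
\NN=[\rho_0-1]+\int_0^1\frac{K(\ell)}{\ell^{3/2}}\,d\ell+\sup_{t\ge1}t^{1/4}\|\na e^{t\Delta}U_0\|_2 .
\end{equation}
Corollary \ref{cor} bounds it by familiar norms.

\begin{definition}\label{def}
A distributional solution of \eqref{ns} on $\mathbb R^3\times(0,T)$ is a Hoff solution of \eqref{ns}--\eqref{data} on $[0,T]$ if $0\le\rho\in L^\infty$, $(a,\rho u)\in L^\infty(0,T;L^2)$, $U\in C([0,T];H^{-1})$, $U(0)=U_0$, and $\sum_{j\ge0}\Phi(2^{-j}T)<\infty$, where
\begin{align*}
\Phi(t)={}&\operatorname*{ess\,sup}_{(t/2,t)}\Big\{t^{1/4}\big(\|u\|_{H^1}+\|\rho\vt\|_2\big)+t^{3/4}\big(\|\rho\dot u\|_2+\|\vt\|_{H^1}\big)+t^{5/4}\|\na^2\te\|_2\Big\}\\
&+t^{3/4}\|\dot u\|_{L^2(t/2,t;H^1)}+t^{5/4}\|\dot\te\|_{L^2(t/2,t;H^1)} .
\end{align*}
It is global if this holds for every $T$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{th1}
Let $\bar\rho\ge1$. There is $\ve>0$, depending only on $\mu,\lambda,\kappa,R,\gamma,\bar\rho$, such that if
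\begin{equation}\label{adm}
0\le\rho_0\le\bar\rho,\qquad\rho_0-1\in L^2,\qquad\te_0\ge0,
\end{equation}
and $\NN\le\ve$, then \eqref{ns}--\eqref{data} has exactly one global Hoff solution. It satisfies $0\le\rho\le2\bar\rho$, $\te\ge0$, $\sup_t\|\rho-1\|_2<\infty$, and
\begin{equation}\label{decay}
\|\rho-1\|_6+\|\na u\|_{L^2\cap L^6}+\|\na\te\|_{H^1}\le Ct^{-1/4},\qquad t\ge1 .
\end{equation}
\end{theorem}

The uniqueness statement holds for data of any size.

\begin{theorem}\label{th2}
Two Hoff solutions on $[0,T]$ with the same $U_0$ coincide.
\end{theorem}

For the data of \cite[Theorem 1.1]{HL} we recover the regularity obtained there.

\begin{theorem}\label{th3}
In Theorem \ref{th1}, suppose also that $\rho_0-1\in H^2\cap W^{2,q}$ with $3<q<6$, that $u_0,\te_0-1\in H^2$, and that for some $g_1,g_2\in L^2$
\begin{equation}\label{comp}
-Lu_0+R\na(\rho_0\te_0)=\sqrt{\rho_0}\,g_1,\qquad\kappa\Delta\te_0+Q(u_0)=\sqrt{\rho_0}\,g_2 .
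\end{equation}
Then the solution is classical for $t>0$, and for $0<\tau<T<\infty$
\begin{gather*}
a\in C([0,T];H^2\cap W^{2,q}),\quad(u,\vt)\in C([0,T];H^2),\quad u\in L^\infty(\tau,T;H^3\cap W^{3,q}),\\
\vt\in L^\infty(\tau,T;H^4),\quad(u_t,\te_t)\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).
\end{gather*}
\end{theorem}

\begin{cor}\label{cor}
Assume \eqref{adm}. There is $\ve'>0$, depending only on $\mu,\lambda,\kappa,R,\gamma,\bar\rho$, such that each of the following implies $\NN\le\ve$:
\begin{enumerate}
\item[(i)] $u_0\in H^1$ and $C_0(1+\|\na u_0\|_2^2)\le\ve'$;
\item[(ii)] $u_0\in L^2$ and, for some $\alpha,\beta\in H^{1/2}$ (for instance $\alpha=\beta=0$),
\[
\|u_0\|_{\dot B^{1/2}_{2,1}}+\|(\alpha,\beta)\|_{\dot H^{1/2}}+\|\rho_0-1-\alpha\|_2+\|\sqrt{\rho_0}(\te_0-1-\beta)\|_{L^2+L^{3/2,1}}\le\ve' .
\]
\end{enumerate}
\end{cor}

Our last result shows that the power of $\|\na u_0\|_2$ in (i) and the Besov summation index in (ii) cannot be improved.

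\begin{theorem}\label{th4}
Let $\bar\rho\ge1$, $r>1$ and $\epsilon>0$. There are $C_*$ and $u_0^n\in C_c^\infty$, $n\ge0$, with
\[
\|u_0^n\|_{\dot B^{1/2}_{2,r}}\le\epsilon,\qquad\|u_0^n\|_2\le\epsilon2^{-n/2},\qquad\|\na u_0^n\|_2\le C_*2^{n/2},
\]
such that the smooth solution with data $(1,u_0^n,1)$ has $\sup_x\rho>2\bar\rho$ at some time $t\le1$ in its interval of existence.
\end{theorem}

\begin{remark}
By Corollary \ref{cor}(i) and Theorem \ref{th4}, the best threshold $\ve(\bar\rho,M)$ in \cite[Theorem 1.1]{HL} is comparable to $M^{-2}$ as $M\to\infty$. In (ii), the spaces $\dot B^{1/2}_{2,1}$ and $L^{3/2,1}$ are invariant under $(u_0,\te_0)\mapsto(\ell u_0(\ell x),\ell^2\te_0(\ell x))$, and the energy can be arbitrarily large.
\end{remark}

\begin{remark}
The weak solutions constructed in \cite[Theorem 1.2]{HL} are Hoff solutions. Indeed, for their approximations $\|U\|_2$ and the quantity $D$ of \eqref{DB} are uniformly bounded, so Lemma \ref{smooth} gives local bounds on $\Phi$ and $\Phi(t)=O(t^{1/4})$ as $t\to0$. Thus Theorem \ref{th2} applies to them.
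\end{remark}

\begin{remark}
Theorem \ref{th4} concerns the bound $\rho\le2\bar\rho$ and does not assert blow-up. We do not claim uniqueness among all finite energy weak solutions. Condition \eqref{comp} is used only in Theorem \ref{th3}.
\end{remark}

Let us describe the proofs. Hoff's estimates for material derivatives \cite{Ho97}, in the form adapted to vacuum in \cite{HL}, are first recast as a smoothing lemma which holds on every time scale $\tau\le1$ and does not involve the energy. Near $t=0$ we compare the solution on $(0,t)$ with the data regularized at length $\sqrt t$. This gives a Hardy inequality whose $L^1(dt/t)$ version bounds the density. For large time we treat the low frequencies of $U$ by Kato's method \cite{Ka}, and the high frequencies by smoothing and by the damping of the density.

For uniqueness we measure the difference of the densities in $\dot H^{-1}$, as in \cite{Ho06,DM}, and in $\dot W^{-1,3}$, as in \cite{HSWZ}. Yudovich's argument \cite{Yu} compensates for the lack of a Lipschitz velocity. The main obstacle is that these norms do not control $\na(u_1-u_2)$ in $L^2$, although this gradient enters the heat source. We subtract from $u_1-u_2$ a gradient field $y$, modelled on the effective velocity of \cite{Ha,DFP}, which carries the rough part of the pressure difference. In the heat source, $\na y$ then occurs only against the effective viscous flux or inside a null form, and in both cases the derivative can be moved off $y$.

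Section 2 contains preliminary facts. Sections 3 and 4 give the a priori estimates for small and large time. The results above are proved in Section 5.

\section{Preliminaries}

Unless stated otherwise, $C$, $c$ and the constants in $\ls$, $\approx$ depend only on $\mu,\lambda,\kappa,R,\gamma,\bar\rho$. We call data \emph{smooth} if $(\rho_0-1,u_0,\te_0-1)\in H^3$, $\inf\rho_0>0$ and $\inf\te_0>0$. The corresponding \emph{smooth solutions} are regular enough for all computations in Sections 3 and 4.

\begin{lemma}[{\cite{MN}, \cite[Lemma 2.1]{HL}}]
Smooth data generate a unique local solution with $(a,u,\vt)\in C_tH^3$, $(u,\vt)\in L^2_tH^4$ and $\rho,\te>0$. It continues as long as $\|(a,u,\vt)\|_{H^3}$ and $1/\rho$ stay bounded.
\end{lemma}

The momentum equation reads $\rho\dot u=\na G-\mu\curl\omega$. Hence
\begin{equation}\label{ell}
\|\na(G,\omega)\|_r\ls\|\rho\dot u\|_r\quad(r=2,6),\qquad\|\na u\|_q\ls q\|(G,\omega,p)\|_q\quad(2\le q<\infty).
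\end{equation}
We use $\|f\|_6\ls\|\na f\|_2$ and $\|f\|_\infty^2\ls\|f\|_6\|\na f\|_6$ without comment.

\begin{lemma}[{\cite[Sections 4 and 5]{HL}}]\label{high}
For a smooth solution and a bounded time interval $J$, consider the bound
\begin{equation}\label{low}
\sup_J\big(\|a\|_{L^2\cap L^\infty}+\|u\|_{H^1}+\|\vt\|_{H^2}+\|\sr(\dot u,\dot\te)\|_2\big)+\int_J\|\na(\dot u,\dot\te)\|_2^2\,dt\le M_1 .
\end{equation}
(i) If it holds on $J=(T/2,T)$, the solution continues beyond $T$.

\noindent(ii) If it holds on $J=(0,T)$, the higher-order estimates of \cite[Lemmas 4.1--4.6]{HL} hold. In particular, the norms in Theorem \ref{th3} are bounded in terms of $M_1,\tau,T$, $\|\rho_0-1\|_{H^2\cap W^{2,q}}$ and $\|(u_0,\te_0-1)\|_{H^2}$, independently of $\inf\rho_0$.
\end{lemma}

In \cite{HL} these facts are stated for solutions of small energy. Smallness serves there only to obtain \eqref{low}, in the first half of Lemma 4.1 and the estimate of $\dot\te$ in Lemma 4.2. The remaining steps use only \eqref{low} and the equations. We need (ii) only for Theorem \ref{th3}.

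We recall the argument for (i), with constants depending on the solution. By \eqref{ell}, $\div u,\omega\in L^2_tL^\infty$, so $1/\rho$ is bounded. For $r=2,6$,
\[
\tfrac d{dt}\|\na\rho\|_r\ls\|\na u\|_\infty\|\na\rho\|_r+\|\na^2u\|_r,\qquad\|\na^2u\|_r\ls1+\|\rho\dot u\|_r+\|\na\rho\|_r .
\]
The inequality $\|\na u\|_\infty\ls1+\|(\div u,\omega)\|_\infty\log(e+\|\na^2u\|_6)$ of Beale--Kato--Majda type \cite[Section 2]{HL} then gives $\na\rho\in L^\infty_t(L^2\cap L^6)$, $\na u\in L^2_tL^\infty$ and $u\in L^\infty_tH^2$. Next, $\|\na^3u\|_2\ls1+\|\na\dot u\|_2+\|\na^2\rho\|_2$, so the transport estimate gives $a\in L^\infty_tH^2$ and $u\in L^2_tH^3$. Since $H^2$ is an algebra, the third-order energy estimate is now linear, with integrable coefficient $C(1+\|u\|_{H^3}^2)$. This bounds the $H^3$ norm.

Let $\Pi_N$, $N\ge1$, be a smooth Fourier cutoff equal to $1$ for $|\xi|\le N$ and to $0$ for $|\xi|\ge2N$. Put $f_l=\Pi_1f$ and $f_h=f-f_l$. For $f\in L^2$,
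\begin{gather*}
[f]\approx\|\na f\|_{H^{-1}}\approx\|\na f_l\|_2+\|f_h\|_2,\qquad\|f\|_2\approx\|f\|_{H^{-1}}+[f],\\
\|f_l\|_{L^6\cap L^\infty}+\|\na f_l\|_3+\|(1-\Pi_N)f\|_2\ls[f].
\end{gather*}
We write $\|f\|_Y=[f]+\|f\|_6$ and $m=\|\na u\|_3+\|u\|_\infty$.

\begin{lemma}\label{prod}
For $f\in H^1$,
\begin{equation}\label{poin}
\|f\|_2\ls\|\rho f\|_2+\|a\|_6^2\|\na f\|_2 .
\end{equation}
For $f,g\in L^2$,
\begin{equation}\label{pr1}
[fu]+\|f\div u\|_{H^{-1}}\ls m[f],\qquad[fg]+N^{-1}\|\na\Pi_N(fg)\|_{3/2}\ls\|f\|_Y\|g\|_Y .
\end{equation}
If moreover
\begin{equation}\label{H}
0\le\rho\le2\bar\rho,\qquad[a]\le1,
\end{equation}
then $\|a\|_6^3\ls[a]$ and $[\rho f]\ls[f]_\rho$.
\end{lemma}

\begin{proof}
The set $\{\rho<1/2\}$ has measure at most $2^6\|a\|_6^6$, so H\"older's inequality gives \eqref{poin}. For the first bound in \eqref{pr1}, estimate $f_hu$, $\na(f_lu)$, $f_l\div u$ in $L^2$ and $f_h\div u$ in $L^{6/5}$. For the second, both $\na(f_lg_l)$ and $f_hg+f_lg_h$ are bounded in $L^{3/2}\cap L^2$ by $C\|f\|_Y\|g\|_Y$. Under \eqref{H} we have $\|a_h\|_6^3\ls\|a_h\|_2$ and $\|a_l\|_6^3\ls[a]$. Finally,
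\[
\rho f=\big(\rho(f-\beta)+\rho\beta_h+a_h\beta_l\big)+(1+a_l)\beta_l,
\]
and we estimate the bracket in $L^2$ and the last term in $\dot H^1$.
\end{proof}

For a smooth solution put $F=Q-P\div u$ and
\begin{equation}\label{DB}
D=\|\na u\|_2+[\vt]_\rho+[a],\qquad B=\|\sr\dot u\|_2+\|\na\te\|_2,\qquad g=\|G\|_\infty+\|\vt\|_\infty .
\end{equation}
Note that $p=R(a+\rho\vt)$ and $\|Q\|_{6/5}\ls mD$. Under \eqref{H}, Lemma \ref{prod}, \eqref{ell} and \eqref{ns} therefore give
\begin{equation}\label{basic}
\begin{gathered}
{}[U]+[p]\ls D,\qquad\|p\|_6+\|\na u\|_6\ls B+\|a\|_6,\qquad m^2\ls D(1+B),\\
\|F\|_{H^{-1}}\ls(1+m)D,\qquad\|(U_t,p_t)\|_{H^{-1}}\ls\|\na\te\|_2+(1+m)D .
\end{gathered}
\end{equation}

We shall also use the symmetric null form
\begin{equation}\label{J}
\mathcal J(v,w)=\partial_iv^j\partial_jw^i-\div v\div w=\div(v\cdot\na w-v\div w).
\end{equation}
As in \cite[Section 5]{HL}, the heat source can be written
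\begin{equation}\label{F}
F=(G-R)\div u+\mu|\omega|^2+2\mu\mathcal J(u,u).
\end{equation}

\begin{lemma}\label{comm}
Let $\QQ=\na\Delta^{-1}\div$. If $u,y\in H^1\cap W^{1,6}$ and $\curl y=0$, then
\[
\|u\cdot\na y-\QQ(u\div y)\|_r\ls\big\||y||\na u|\big\|_r,\qquad r=2,3 .
\]
\end{lemma}

\begin{proof}
By the symmetry of $\mathcal J$, $\QQ(u\cdot\na y-u\div y)=\QQ(y\cdot\na u-y\div u)$. Since $u\cdot\na y=\na(u\cdot y)-y^i\na u^i$, we also have $(I-\QQ)(u\cdot\na y)=-(I-\QQ)(y^i\na u^i)$. Add the two identities.
\end{proof}

\begin{lemma}\label{appr}
Assume \eqref{adm} and $\NN<\infty$. There are smooth data with $\rho_0^n\le\bar\rho$ such that $U_0^n\to U_0$ in $H^{-1}$, $\|\sqrt{\rho^n_0}u^n_0\|_2$ is bounded, and $\limsup\NN^n\le2\NN$. If $u_0\in H^1$ and $\te_0-1\in L^2$, these properties hold for any smooth data with $\rho_0^n\le\bar\rho$ whose difference from $(\rho_0,u_0,\te_0)$ tends to zero in $L^2\times H^1\times L^2$.
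\end{lemma}

\begin{proof}
The last term of \eqref{N} is a seminorm bounded by $C\|U_0\|_{H^{-1}}$. In the situation of the second assertion, $U_0^n\to U_0$ in $L^2$ and $K^n(\ell)\le C'\ell$ with $C'$ independent of $n$. Using a fixed competitor in \eqref{K}, we see that $\limsup K^n(\ell)\le K(\ell)$. Fatou's lemma gives $\limsup\NN^n\le\NN$. Such a sequence is obtained by mollifying and then replacing $f=\rho_0,\te_0$ by $(f+1/n)/(1+1/n)$.

In general, let $(v_n,\Theta_n)$ realize $K(1/n)$ up to $n^{-2}$. Since $K$ is nondecreasing and $K(\ell)/\ell$ is nonincreasing, the data $(\rho_0,v_n,\Theta_n)$ satisfy $K^n(\ell)\le2K(\ell)+\ell/n$. Here one uses the triangle inequality for $\ell\ge1/n$, and the competitor $(v_n,\Theta_n)$ for $\ell\le1/n$. Also $K(1/n)\to0$, so $U_0^n\to U_0$ in $H^{-1}$ and $\sqrt{\rho_0}v_n\to\sqrt{\rho_0}u_0$ in $L^2$. A diagonal argument concludes the proof.
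\end{proof}

\section{A priori estimates (I): The initial layer}

For a smooth solution define
\[
\Lambda(t)=t^{-1/4}\|D\|_{L^2(0,t)},\qquad\bar\Lambda(t)=\int_0^t\Big(\frac st\Big)^{1/4}\Lambda(s)\frac{ds}s,\qquad k(t)=t^{-1/4}K(\sqrt t)+t^{1/4}[\rho_0-1],
\]
and let $k_\infty=\sup_{(0,1]}k$, $k_1=\int_0^1k\,dt/t$. As $K(\ell)/\ell$ is nonincreasing, $k_\infty\ls k_1\ls\NN$. The aim of this section is the following estimate.

\begin{pro}\label{layer}
There are $T_0\in(0,1]$ and $\delta_1>0$ with the following property. Let a smooth solution on $[0,T]$, $T\le T_0$, satisfy $\rho\le2\bar\rho$ and $k_\infty\le\delta_1$. Then \eqref{H} holds,
\begin{equation}\label{lay1}
\sup_{(0,T]}\big(\Lambda+[a]\big)\ls k_\infty,\qquad\sum_{j\ge0}(\Lambda+\bar\Lambda)(2^{-j}T)+\int_0^Tg\,dt\ls k_1,
\end{equation}
and for $0<t\le T$
\begin{equation}\label{lay2}
\begin{split}
&\sup_{[t/2,t]}\Big(t^{1/4}D+t^{3/4}B+t^{5/4}\|(\sr\dot\te,\na^2\te)\|_2\Big)+\int_{t/2}^tg\,ds\\
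&\qquad+t^{3/4}\|\na\dot u\|_{L^2(t/2,t;L^2)}+t^{5/4}\|\na\dot\te\|_{L^2(t/2,t;L^2)}\ls\Lambda(t).
\end{split}
\end{equation}
\end{pro}

We begin with the smoothing lemma.

\begin{lemma}\label{smooth}
There is $\delta_0\in(0,1]$ with the following property. Let a smooth solution satisfy \eqref{H} on $[s,s+\tau]$, where $\tau\le1$, and let $D(s)\le d\le\delta_0\tau^{-1/4}$. Then
\begin{equation}\label{sm1}
\sup_{[s,s+\tau]}D+\|B\|_{L^2(s,s+\tau)}\ls d,
\end{equation}
and, with $J=[s+\tau/3,s+\tau]$,
\begin{equation}\label{sm2}
\begin{split}
&\sup_J\big(\tau^{1/2}B+\tau\|(\sr\dot\te,\na^2\te)\|_2\big)+\tau^{-1/4}\int_Jg\,dt\\
&\qquad+\tau^{1/2}\|\na\dot u\|_{L^2(J;L^2)}+\tau\|\na\dot\te\|_{L^2(J;L^2)}\ls d .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Proof of \eqref{sm1}.} We freeze the low frequencies at time $s$. Let $\alpha=a_l(s)$ and $p_*=p_l(s)$, and choose $\beta\in H^1$ with $\|\sr(\vt-\beta)(s)\|_2+\|\na\beta\|_2\le2d$. Put $z=\vt-\beta$, $w=u-u(s)$, $G_*=G+p_*$, and
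\[
\Xi^2=d^2+\|(\omega,G_*,\sr z,\sr w,a-\alpha)\|_2^2+\|p-p_*\|_{H^{-1}}^2,\qquad\mathcal R=(1+m)\Xi(B+\Xi).
\]
Then $\Xi(s)\ls d$. We have $[a]+[\vt]_\rho\ls\Xi$, hence $[p]+\|p-p_*\|_2\ls\Xi$. Since $\nu\div u=G_*+p-p_*$, it follows from \eqref{poin} and \eqref{ell} that
\[
D+\|w\|_2\ls\Xi,\qquad\|G_*\|_{H^1}\ls B+\Xi .
\]

Multiply $\rho\dot u=\na G_*-\mu\curl\omega-\na p_*$ by $u_t$, and use $\nu\div u_t=\partial_tG_*+p_t$ and \eqref{basic}:
\begin{equation}\label{e1}
\begin{split}
&\frac d{dt}\Big(\frac\mu2\|\omega\|_2^2+\frac1{2\nu}\|G_*\|_2^2+\int\na p_*\cdot w\Big)+\|\sr\dot u\|_2^2\\
&\qquad=\int\rho\dot u\cdot(u\cdot\na u)-\frac1\nu\int G_*p_t\le\frac12\|\sr\dot u\|_2^2+C\|\na\te\|_2^2+C\mathcal R .
\end{split}
\end{equation}
Next multiply $c_v\rho\dot z-\kappa\Delta\te=Q-R\rho(1+\vt)\div u-c_v\rho u\cdot\na\beta$ by $z$. The right side contributes at most $CmD\|z\|_6+C(D+mB+md)\|\sr z\|_2$, so
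\begin{equation}\label{e2}
c_v\frac d{dt}\|\sr z\|_2^2+\kappa\|\na\te\|_2^2\ls\mathcal R .
\end{equation}
The material derivative of $a-\alpha$ is $-\rho\div u-u\cdot\na\alpha$, and $\|a-\alpha\|_\infty+\|\na\alpha\|_3\ls1$. Thus
\begin{equation}\label{e3}
\frac d{dt}\|a-\alpha\|_2\ls\|\na u\|_2 .
\end{equation}
Together with $\dot w=\dot u-u\cdot\na u(s)$ and \eqref{basic}, this gives
\begin{equation}\label{e4}
\frac d{dt}\big(\|(\sr w,a-\alpha)\|_2^2+\|p-p_*\|_{H^{-1}}^2\big)\ls\mathcal R .
\end{equation}

Add \eqref{e1}, \eqref{e4} and a large multiple of \eqref{e2}, and include a large multiple of $d^2$ under the derivative. Since $|\int\na p_*\cdot w|\ls d\,\Xi$, the resulting functional satisfies $\mathcal A\approx\Xi^2$. From $m^2\ls\Xi(1+B)$ we get $\mathcal R\le\epsilon B^2+C_\epsilon(\Xi^2+\Xi^6)$ for every $\epsilon>0$. Hence
\[
\mathcal A'+cB^2\le C(\mathcal A+\mathcal A^3).
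\]
As $\tau\le1$ and $\tau d^4\le\delta_0^4$, this proves \eqref{sm1} for small $\delta_0$.

\emph{Step 2. Estimate of $B$.} Put $H=\|\na\dot u\|_2+\|\sr\dot\te\|_2$ and $W^2=d^2+B^2+dB^3$. We have $\|\na u\|_4^4\le\|\na u\|_2\|\na u\|_6^3\ls d(B^3+[a])$ and $m^2B^2\ls d(1+B)B^2$. Therefore
\begin{equation}\label{W}
mB+\big\||\na u|(1+|\vt|+|\na u|)\big\|_2\ls W,\qquad\|\na^2\te\|_2\ls\|\sr\dot\te\|_2+W .
\end{equation}
By \eqref{J}, the operator $\partial_t+\div(u\,\cdot)$ maps $\div V$ to $\div(\dot V+V\div u-V\cdot\na u)$. Apply it to the momentum and temperature equations, and use $\dot P=R\rho\dot\te-P\div u$:
\begin{align}
\rho\ddot u-L\dot u&=\div\mathcal F_1,\label{uu}\\
c_v\rho\ddot\te-\kappa\Delta\dot\te&=\div\mathcal F_2+\mathcal F_3-R\rho\dot\te\div u-P(\div\dot u-\partial_iu^j\partial_ju^i).\label{tt}
\end{align}
Here $\mathcal F_3=\dot Q+Q\div u$ and
\[
|\mathcal F_1|\ls|\na u|^2+|P||\na u|+\rho|\dot\te|,\qquad|\mathcal F_2|\ls|\na u||\na\te|,\qquad|\mathcal F_3|\ls|\na u|(|\na\dot u|+|\na u|^2).
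\]
Multiplying \eqref{uu} by $\dot u$ gives
\[
\frac d{dt}\|\sr\dot u\|_2^2+\mu\|\na\dot u\|_2^2\ls\|\sr\dot\te\|_2^2+W^2 .
\]
Multiply the temperature equation by $\dot\te$ and use $\int Q\dot\te=\frac d{dt}\int Q\vt-\int\mathcal F_3\vt$. By \eqref{W},
\[
\frac d{dt}\Big(\frac\kappa2\|\na\te\|_2^2-\int Q\vt\Big)+c_v\|\sr\dot\te\|_2^2\ls\int\big(|\na u||\na\te|^2+|\mathcal F_3\vt|+|P\dot\te\div u|\big)\ls W(H+W).
\]
Also $|\int Q\vt|\ls dmB\le\epsilon B^2+C_\epsilon d^2/\tau$. Adding a large multiple of the second differential inequality to the first, we obtain a functional $\mathcal B\approx B^2+d^2/\tau$ with
\begin{equation}\label{e5}
\mathcal B'+cH^2\le CW^2\le C(1+dB)\mathcal B .
\end{equation}
By \eqref{sm1}, $\int_s^{s+\tau}dB\,dt\ls d^2\tau^{1/2}\le1$, and $\mathcal B\ls d^2/\tau$ at some time in $[s,s+\tau/6]$. Gronwall's inequality now gives, on $[s+\tau/6,s+\tau]$,
\begin{equation}\label{e6}
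\sup B^2+\int H^2dt\ls d^2/\tau,\qquad W\ls d/\tau,\qquad1+m^2+B^{4/3}\ls1/\tau .
\end{equation}

\emph{Step 3. Estimate of $\dot\te$.} Multiply \eqref{tt} by $\dot\te$. The first three terms on the right have $\dot H^{-1}$ norm at most $Cm(H+W)$. The last one contributes at most $C(H+W)(H+BH^{1/2}\|\na\dot\te\|_2^{1/2})$. Thus
\begin{equation}\label{e7}
c_v\frac d{dt}\|\sr\dot\te\|_2^2+\kappa\|\na\dot\te\|_2^2\ls(1+m^2+B^{4/3})(H^2+W^2).
\end{equation}
Integrate from a time in $[s+\tau/6,s+\tau/3]$ at which $H\ls d/\tau$. With \eqref{e6}, \eqref{W} and $g^2\ls B(\|\na\dot u\|_2+\|\na^2\te\|_2)$, this yields \eqref{sm2}.
\end{proof}

The next lemma brings in the initial data.

\begin{lemma}\label{zero}
Let a smooth solution satisfy \eqref{H} on $[0,t]$, where $t\le1$, and suppose $\int_0^tm\,ds\le\sqrt t$. Put $I(t)=\int_0^t\big((1+m)D+\|a\|_6^2B\big)ds$. Then
\begin{equation}\label{z1}
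\sup_{[0,t]}[a]\ls[\rho_0-1]+\int_0^tD\,ds,\qquad\Lambda(t)\ls k(t)+t^{-1/4}I(t).
\end{equation}
If $\te_0=1$, then also $\|\sr\vt\|_{L^2(0,t;L^2)}\ls I(t)$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{e3} with $s=0$, which used only \eqref{H}. Let $\ell=\sqrt t$, let $(v,\Theta)$ be as in \eqref{K}, and let $\beta\in H^1$. Put
\begin{align*}
K_\te&=\|\rho_0(\te_0-\Theta)\|_{H^{-1}}+\ell\|\sqrt{\rho_0}(\Theta-1-\beta)\|_2+\ell\|\na\beta\|_2,\\
K_u&=\|\sqrt{\rho_0}(u_0-v)\|_2+\ell\|\na v\|_2 .
\end{align*}

Solve $\dot\zeta=0$ with $\zeta(0)=\Theta-1-\beta$, so that $\|\sr\zeta\|_2\le K_\te/\ell$. The function $z=\vt-\beta-\zeta$ satisfies
\[
c_v(\rho z)_t-\kappa\Delta(\vt-\beta)=F+\kappa\Delta\beta-c_v\rho u\cdot\na\beta-c_v\div(\rho zu).
\]
Since $[\rho z]\ls D+K_\te/\ell$, the right side has $H^{-1}$ norm at most $C(1+m)(D+K_\te/\ell)$, by \eqref{pr1} and \eqref{basic}. Test with $\phi=(1-\Delta)^{-1}(\rho z)$, and write $E=\|\rho z\|_{H^{-1}}=\|\phi\|_{H^1}$ and $X=\|\sr(\vt-\beta)\|_2$. By \eqref{poin},
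\[
\int\na(\vt-\beta)\cdot\na\phi=\int(\vt-\beta)(\rho z-\phi)\ge\frac{X^2}2-\frac{K_\te^2}{2\ell^2}-CE\Big(X+\|a\|_6^2B+\frac{K_\te}\ell\Big).
\]
Consequently
\[
(E^2)'+cX^2\ls E^2+K_\te^2/\ell^2+E\big((1+m)(D+K_\te/\ell)+\|a\|_6^2B\big).
\]
As $E(0)\le K_\te$ and $\int_0^t(1+m)\le2\ell$, we obtain $\|X\|_{L^2(0,t)}\ls K_\te+I(t)$. The choice $\Theta=1$, $\beta=0$ gives the last assertion of the lemma. In general we get
\[
\big\|[\vt]_\rho+[a]+[p]\big\|_{L^2(0,t)}\ls K_\te+\ell[\rho_0-1]+I(t).
\]

Now test the momentum equation with $u-v$. Use $|\int\na p\cdot(u-v)|\ls[p]\|u-v\|_{H^1}$ and \eqref{poin}. For $E_1=\|\sr(u-v)\|_2$ this gives
\[
(E_1^2)'+c\|\na u\|_2^2\ls E_1^2+\|\na v\|_2^2+[p]^2+m\|\na v\|_2E_1 .
\]
Hence $\|\na u\|_{L^2(0,t;L^2)}\ls K_u+\|[p]\|_{L^2(0,t)}$. Taking the infimum over $v,\Theta,\beta$ proves \eqref{z1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{layer}]
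Let $\delta\le\delta_0/2$ be a small constant, put $T_0=\delta$, and suppose that $\Lambda,[a]\le\delta$ on $(0,T']$, $T'\le T$. For $t\le T'$ there is $s\in(0,t/4)$ with $D(s)\le2t^{-1/4}\Lambda(t)$. Lemma \ref{smooth} with $\tau=t-s$ gives \eqref{lay2}. In particular $1+m\ls\delta^{1/2}t^{-1/2}$ and $\|a\|_6^2\ls\delta^{2/3}$. So Lemma \ref{zero} applies for small $\delta$, and it yields
\[
\Lambda\le Ck+C\delta^{1/2}\bar\Lambda,
\]
with $C$ independent of $\delta$.

For $r=1,\infty$, the norm of $\bar\Lambda$ in $L^r((0,T'),dt/t)$ is at most four times that of $\Lambda$. The latter is finite, because $\Lambda=O(t^{1/4})$ for a smooth solution. Fixing $\delta$ small, we get $\sup\Lambda\ls k_\infty$ and $\int_0^{T'}(\Lambda+\bar\Lambda)\,dt/t\ls k_1$. By \eqref{z1}, also $[a]\ls k_\infty$. If $\delta_1$ is small, continuity allows us to take $T'=T$.

The functions $t^{1/4}\Lambda$ and $t^{1/4}\bar\Lambda$ are nondecreasing, so the dyadic sum in \eqref{lay1} is bounded by the integral plus the supremum, up to a constant. The bound for $\int g$ then follows from \eqref{lay2}.
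\end{proof}

\section{A priori estimates (II): Large time}

\begin{pro}\label{glob}
There is $\ve_0>0$ such that smooth data with $\rho_0\le\bar\rho$ and $\NN\le\ve_0$ generate a global smooth solution satisfying \eqref{H} and \eqref{decay}. For each $T$, the quantities
\[
\sup_{t\ge0}\|(a,\sr u)\|_2,\qquad\sup_{0<t\le T}t^{3/4}\|U_t\|_{H^{-1}},\qquad\sum_{j\ge0}\Phi(2^{-j}T)
\]
are bounded in terms of $T$, $\|U_0\|_{H^{-1}}$ and $\|\sqrt{\rho_0}u_0\|_2$. The same holds for the left side of \eqref{low} on $(\tau,T)$, with a bound depending also on $\tau>0$.
\end{pro}

\begin{proof}
Suppose that on $[0,T]$
\begin{equation}\label{boot}
\rho\le2\bar\rho,\qquad\mathcal M:=\sup_{T_0/2\le t\le T}(1+t)^{1/4}D(t)\le\ve_0^{1/2},
\end{equation}
where $\mathcal M=0$ if $T<T_0/2$. We shall improve both bounds. Proposition \ref{layer} applies up to time $\min\{T,T_0\}$. In particular, $D\ls\ve_0$ on the part of $[T_0/2,T_0]$ in question, by the first bound in \eqref{boot} alone. For $t\ge T_0$, Lemma \ref{smooth} on $[t-T_0/2,t]$ gives
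\begin{equation}\label{g1}
B(t)+\|\na^2\te(t)\|_2+\int_{t-T_0/3}^tg\,ds\ls\mathcal M(1+t)^{-1/4}.
\end{equation}

\emph{Step 1. The density.} We have $\nu\dot\rho=-\rho(G+Ra+R\rho\vt)$ and $\rho a\ge a$. Thus $\nu\dot a+Ra\le Cg$, as in \cite{HL}. Integrating along trajectories and using \eqref{lay1} and \eqref{g1}, we find
\begin{equation}\label{g2}
\rho\le\bar\rho+C\ve_0^{1/2}\le\tfrac32\bar\rho .
\end{equation}
The continuity equation also gives
\[
\nu\frac d{dt}\int a^6+R\int(5\rho+1)a^6=-\int(5\rho+1)a^5(G+R\rho\vt),
\]
so $\frac d{dt}\|a\|_6+c\|a\|_6\ls B$. It follows that $\|a\|_6\ls\ve_0^{1/3}(1+t)^{-1/4}$. Put
\[
\Gamma=(D+\|a\|_6)(D+\|a\|_6+B).
\]
For $t\le T_0$ we have $DB\ls\Lambda^2/t$, whose integral is $O(\ve_0^2)$. Hence
\begin{equation}\label{g3}
\int_0^{\min\{T,T_0\}}(\Gamma+B)\,dt\ls\ve_0^{2/3},\qquad\Gamma(t)\ls\ve_0^{2/3}(1+t)^{-1/2}\quad(t\ge T_0).
\end{equation}
By Lemma \ref{prod}, each of the products $f=au$, $a\vt$, $\rho u\otimes u$, $\rho\vt u$ satisfies
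\begin{equation}\label{g4}
[f]+N^{-1}\|\na\Pi_Nf\|_{3/2}\ls\Gamma .
\end{equation}
Below, only constants with a subscript $N$ depend on $N$.

\emph{Step 2. Low frequencies.} With $n=\rho u$ and $h=\rho\vt$, system \eqref{ns} becomes
\begin{align*}
a_t+\div n&=0,\\
n_t+R\na(a+h)-Ln&=-\div(\rho u\otimes u)-L(au),\\
c_vh_t+R\div n-\kappa\Delta h&=\div(Rau-c_v\rho\vt u)-\kappa\Delta(a\vt)+Q-p\div u .
\end{align*}
By \eqref{g4}, \eqref{basic} and Bernstein's inequality, $\Pi_N$ applied to the right sides has $L^{3/2}$ norm at most $C_N\Gamma$.

For $|\xi|\le2N$, the solution operator of the linear system on the left has symbol bounded by $C_Ne^{-c_N|\xi|^2t}$. This classical fact \cite{MN} follows by differentiating $R|\hat a|^2+|\hat n|^2+c_v|\hat h|^2+\epsilon_N\operatorname{Re}(i\xi\hat a\cdot\overline{\hat n})$ with small $\epsilon_N>0$. Duhamel's formula, \eqref{N}, the embedding $L^{3/2}\subset\dot H^{-1/2}$ and \eqref{g3} give
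\begin{equation}\label{g5}
\|\na\Pi_NU(t)\|_2\le\frac{C_N\ve_0}{(1+t)^{1/4}}+C_N\int_0^t\frac{\Gamma(s)\,ds}{(1+t-s)^{3/4}}\le\frac{C_N\ve_0^{2/3}}{(1+t)^{1/4}} .
\end{equation}

\emph{Step 3. High frequencies.} Let $b=(1-\Pi_N)a$. Since $\nu\div u=G+R(a+\vt+a\vt)$,
\begin{equation}\label{g6}
\|\nu(1-\Pi_N)\div u-Rb\|_2+\|(1-\Pi_N)(\omega,\vt)\|_2\ls N^{-1}B+\Gamma .
\end{equation}
Moreover,
\[
b_t+\div(bu)+(1-\Pi_N)\div u=\Pi_N\div(au)-\div(u\Pi_Na).
\]
The right side is at most $C_N\Gamma$ in $L^2$, and $\|b\div u\|_2\ls\|a\|_6\|\na u\|_3\ls\Gamma$. Multiplying by $b$, we obtain
\[
\frac d{dt}\|b\|_2+\frac R\nu\|b\|_2\le CN^{-1}B+C_N\Gamma .
\]
As $\|b(0)\|_2\ls\ve_0$, this gives $(1+t)^{1/4}\|b\|_2\le CN^{-1}\mathcal M+C_N\ve_0^{2/3}$.

From $u=n-au$, $\vt=h-a\vt$, \eqref{g4} and \eqref{g6} we get
\[
D\le C\big(\|\na\Pi_NU\|_2+\|b\|_2+N^{-1}B\big)+C_N\Gamma .
\]
Using this for $t\ge T_0$, together with \eqref{g1}, \eqref{g3} and \eqref{g5}, we conclude that $\mathcal M\le CN^{-1}\mathcal M+C_N\ve_0^{2/3}$. Fix $N$ large and then $\ve_0$ small. Then $\mathcal M\le\frac12\ve_0^{1/2}$. With \eqref{g2}, this shows that \eqref{boot} holds throughout the interval of existence.

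\emph{Step 4. Bounds in $L^2$ and continuation.} By \eqref{basic}, \eqref{lay2} and \eqref{g1}, $\|U_t\|_{H^{-1}}\ls1+t^{-3/4}$. We also have
\begin{equation}\label{g7}
\|a\|_2\ls\|U\|_{H^{-1}}+1,\qquad\|U\|_2\ls\|U\|_{H^{-1}}+D,\qquad\frac d{dt}\|\sr u\|_2\le B .
\end{equation}
Apply \eqref{poin} to $u,\vt,\dot u,\dot\te$. Proposition \ref{layer} and Lemma \ref{smooth} then give the asserted bounds on finite intervals. In particular, $\Phi(t)\le C\Lambda(t)+C't^{1/4}$ for $t\le T_0$, with $C'$ depending on $\|U_0\|_{H^{-1}}$. By Lemma \ref{high}(i) the solution is global.

The decay \eqref{decay} follows from \eqref{boot}, \eqref{g1}, Step 1 and \eqref{basic}. Finally,
\[
\int\big(\tfrac12\rho|u|^2+R(\rho\log\rho-a)+c_v\rho(\vt-\log\te)\big)dx
\]
is nonincreasing by the entropy identity \cite[proof of Lemma 3.1]{HL}, and $\|\vt(T_0)\|_\infty\le1/2$. This bounds $\|(a,\sr u)\|_2$ for $t\ge T_0$.
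\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th1}]
Uniqueness is Theorem \ref{th2}, proved below. Take $\ve=\ve_0/3$ and apply Proposition \ref{glob} to the data of Lemma \ref{appr}.

The functions $U^n$ are equicontinuous from $[0,T]$ to $H^{-1}$. Along a subsequence, $U^n(t)\rightharpoonup U(t)$ for every $t$, with $U\in C([0,T];H^{-1})$ and $U(0)=U_0$. On $[\tau,T]$, $(u^n,\vt^n)$ is bounded in $L^\infty_tW^{1,6}\cap H^1_tL^2$. So we may assume that it converges locally uniformly for $t>0$. This identifies the limits of all terms in \eqref{ns} except $F^n$. It also identifies the weak limits of $\dot u^n$, $\dot\te^n$ and $\rho^n\dot u^n=(\rho^nu^n)_t+\div(\rho^nu^n\otimes u^n)$.

For each $t>0$, $(G^n,\omega^n)(t)$ converges weakly to $(G,\omega)(t)$ and is bounded in $H^1$. Hence it converges strongly in $L^2_{\rm loc}$. By \eqref{F} and \eqref{J}, $F^n\to F$ in distributions. The required bounds pass to the limit by lower semicontinuity and Fatou's lemma.
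\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $(\rho_i,u_i,\te_i)$, $i=1,2$, be the solutions; constants may now depend on them. The restriction of a Hoff solution to a subinterval is again one after translation in time, and $U$ is continuous. It therefore suffices to prove equality for small $t$, and we may take $T\le1$.

\emph{Step 1. Bounds on the coefficients.} On $(2^{-j-1}T,2^{-j}T]$ let $\epsilon(t)=(\Phi_1+\Phi_2)(2^{-j}T)+2^{-j/4}$. Then $t^{1/4}\le\epsilon\ls1$, $\epsilon(0+)=0$, and $\epsilon/t\in L^1$. By \eqref{ell}, both solutions satisfy
\begin{equation}\label{u1}
\begin{gathered}
\|(\na u,p)\|_2\ls\epsilon t^{-1/4},\qquad\|(\na u,G)\|_3+\|u\|_\infty\ls\epsilon t^{-1/2},\\
\|(\na u,p)\|_6+\|\na(G,\te)\|_2\ls\epsilon t^{-3/4},\qquad\|\te\|_\infty+\|\na\te\|_3\ls\epsilon t^{-1},
\end{gathered}
\end{equation}
as well as $\|(G,\omega)\|_\infty^2\ls\|\rho\dot u\|_2\|\na\dot u\|_2$. Summing over dyadic intervals, we find that
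\[
h(t):=\epsilon/t+t^{3/2}\|\na\dot u_2\|_2^2+t^{3/4}\|\na\dot\te_2\|_2+\|(G_2,\omega_2,p_2)\|_\infty\in L^1(0,T).
\]
Interpolation between $L^6$ and $L^\infty$ in \eqref{ell} gives
\begin{equation}\label{u2}
\|\na u_2\|_q\ls q\,t^{3/(2q)}h(t),\qquad6\le q<\infty .
\end{equation}
From $\psi\div f=\div(\psi f)-f\cdot\na\psi$ and Sobolev's inequality we get, for $\psi\in H^1$ and $r=2,3$,
\begin{equation}\label{u3}
\|\psi\div f\|_{\dot H^{-1}}\ls\|\na\psi\|_2\|f\|_3,\qquad\|\na\Delta^{-1}(\te_2\div f)\|_r\ls\frac\epsilon t\|f\|_r .
\end{equation}

\emph{Step 2. The unknowns.} Put $\varrho=\rho_1-\rho_2$, $w=u_1-u_2$, $\eta=\te_1-\te_2$, $\mathcal D_i=\partial_t+u_i\cdot\na$, and
\[
\xi=-\QQ\int_0^t(\rho_1u_1-\rho_2u_2)\,ds,\qquad y=\frac R\nu\na\Delta^{-1}(\te_2\div\xi),\qquad v=w-y .
\]
Then $\div\xi=\varrho$, and the choice of $y$ gives
\begin{equation}\label{u4}
G_1-G_2=\nu\div v-R\rho_1\eta,\qquad\omega_1-\omega_2=\curl v .
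\end{equation}
Since $\|\rho_iu_i\|_2\ls1$, $\|\rho_iu_i\|_6\ls t^{-1/4}$ and $\|\na\xi\|_6\ls1$,
\begin{equation}\label{u5}
\|\xi\|_2\ls t,\qquad\|\xi\|_3\ls t^{7/8},\qquad\|\xi\|_6\ls t^{3/4},\qquad\|\xi\|_\infty\ls t^{3/8}.
\end{equation}
Define
\begin{gather*}
Z(t)=\sup_{s\le t}\big(s^{-1}\|\xi(s)\|_2+s^{-3/4}\|\xi(s)\|_3\big)\ls1,\\
E=\|\sqrt{\rho_1}v\|_2+\|\rho_1\eta\|_{\dot H^{-1}},\qquad V=\|\na v\|_2+\|\sqrt{\rho_1}\eta\|_2 .
\end{gather*}
By \eqref{u3}, \eqref{poin} and interpolation,
\begin{equation}\label{u6}
\begin{gathered}
\|y\|_2+t^{1/4}\|y\|_3\ls\epsilon Z,\qquad\|\na y\|_6\ls\|\varrho\te_2\|_6\ls\epsilon t^{-3/4},\qquad\|w\|_2\ls E+Z+V,\\
\|\sqrt{\rho_1}w\|_2\ls E+Z,\qquad\|\sqrt{\rho_1}w\|_3\ls t^{-1/4}(E+Z)+t^{1/4}V .
\end{gathered}
\end{equation}

We claim that $E(0+)=0$. By \eqref{ns} and \eqref{u1}, $\|(\rho_iu_i)_t\|_{\dot H^{-1}}\ls t^{-3/8}$ and $\|(\rho_i\vt_i)_t\|_{\dot H^{-1}}\ls t^{-3/4}$. Now
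\[
\rho_1w=(\rho_1u_1-\rho_2u_2)-\varrho u_2,\qquad\rho_1\eta=(\rho_1\vt_1-\rho_2\vt_2)-\varrho\vt_2 .
\]
So \eqref{u3} and \eqref{u5} give $\|\rho_1w\|_{\dot H^{-1}}\ls t^{5/8}$ and $\|\rho_1\eta\|_{\dot H^{-1}}\ls t^{1/8}$. The first bound implies $\int\rho_1|w|^2\ls t^{3/8}$. Since $\|y\|_2\ls\epsilon\to0$, the claim follows.

\emph{Step 3. Transport of $\xi$ and $y$.} We have
\[
\xi_t+\QQ(u_2\div\xi)=-\QQ(\rho_1w),\qquad y_t+\QQ(u_2\div y)=\frac R\nu\na\Delta^{-1}\big(\varrho\dot\te_2-\te_2\div(\rho_1w)\big).
\]
Lemma \ref{comm} and \eqref{u3} therefore yield
\begin{gather}
\frac d{dt}\|\xi\|_r\ls\|\rho_1w\|_r+\big\||\xi||\na u_2|\big\|_r\qquad(r=2,3),\label{u7}\\
\|\mathcal D_2y\|_2\ls\|\xi\|_3\|\na\dot\te_2\|_2+\frac\epsilon t\|\rho_1w\|_2+\|y\|_3\|\na u_2\|_6\ls h(E+Z).\label{u8}
\end{gather}
For $\tau>0$, the functions $u_i,\vt_i,\xi,y$ are bounded and belong to $H^1(\mathbb R^3\times(\tau,T))$. Their products can thus be used as test functions in the continuity equations. This justifies the product rules above and the energy identities below.

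\emph{Step 4. Energy estimates.} By \eqref{u4}, the difference of the momentum equations is
\[
\rho_1\mathcal D_1v-Lv+R\na(\rho_1\eta)=-\varrho\dot u_2-\rho_1\big(w\cdot\na(u_2+y)+\mathcal D_2y\big).
\]
Here $\|\varrho\dot u_2\|_{\dot H^{-1}}\ls h^{1/2}Z$, and
\[
\|\sqrt{\rho_1}w\cdot\na(u_2+y)\|_2\ls\epsilon t^{-3/4}\|\sqrt{\rho_1}w\|_3\ls\mathcal S:=h(E+Z)+h^{1/2}V .
\]
Testing with $v$, we obtain
\begin{equation}\label{u9}
\frac d{dt}\|\sqrt{\rho_1}v\|_2^2+\mu\|\na v\|_2^2\ls\|\sqrt{\rho_1}\eta\|_2^2+(E+Z)\mathcal S .
\end{equation}

The difference of the temperature equations is
\begin{equation}\label{u10}
c_v(\rho_1\eta)_t-\kappa\Delta\eta=F_1-F_2-c_v\big(\div(\rho_1\eta u_1)+\varrho\dot\te_2+\rho_1w\cdot\na\te_2\big).
\end{equation}
The last bracket has $\dot H^{-1}$ norm at most a constant times
\[
\|u_1\|_\infty V+\|\xi\|_3\|\na\dot\te_2\|_2+\|\rho_1w\|_2\|\na\te_2\|_3\ls\mathcal S .
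\]
By \eqref{F} and \eqref{u4},
\begin{align*}
F_1-F_2={}&(\nu\div v-R\rho_1\eta)\div u_2+G_1\div v+\mu(\omega_1+\omega_2)\cdot\curl v+2\mu\mathcal J(v,u_1+u_2)\\
&+G_1\div y+2\mu\mathcal J(y,u_1+u_2)-R\div w .
\end{align*}
The first line is $O(\epsilon t^{-1/2}V)$ in $L^{6/5}$. By \eqref{u3} and the divergence form in \eqref{J}, the second line has $\dot H^{-1}$ norm at most a constant times
\[
\|y\|_3\big(\|\na G_1\|_2+\|\na(u_1+u_2)\|_6\big)+\|w\|_2\ls\mathcal S .
\]
Testing \eqref{u10} with $(-\Delta)^{-1}(\rho_1\eta)$ therefore gives
\begin{equation}\label{u11}
c_v\frac d{dt}\|\rho_1\eta\|_{\dot H^{-1}}^2+2\kappa\|\sqrt{\rho_1}\eta\|_2^2\ls E\mathcal S .
\end{equation}
Add a large multiple of \eqref{u11} to \eqref{u9}. Young's and Gronwall's inequalities, with $E(0+)=0$, show that
\begin{equation}\label{u12}
\mathcal E(t)^2:=\sup_{(0,t)}E^2+\int_0^tV^2ds\ls Z(t)^2\int_0^th\,ds .
\end{equation}

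\emph{Step 5. Conclusion.} Put $\gamma_2=1$ and $\gamma_3=3/4$, so that $r\gamma_r=r/4+3/2$. For $r=2,3$ and $q\ge6$, \eqref{u2} and $\|\xi\|_\infty\ls t^{1/4}$ give
\[
\big\||\xi||\na u_2|\big\|_r\le\|\na u_2\|_q\|\xi\|_r^{1-r/q}\|\xi\|_\infty^{r/q}\ls q\,h\,t^{\gamma_r}Z^{1-r/q}.
\]
Where $Z>0$ choose $q=6\log(e+1/Z)$, so that $Z^{-r/q}\le e^{1/2}$. We also have $\|y\|_r\ls ht^{\gamma_r}Z$. By interpolation and H\"older's inequality in time, $\int_0^t\|\rho_1v\|_r\,ds\ls t^{\gamma_r}\mathcal E(t)$. Integrating \eqref{u7}, we arrive at
\[
Z(t)\le C\mathcal E(t)+C\int_0^th\,Z\log(e+1/Z)\,ds .
\]
By \eqref{u12} the first term is absorbed for small $t$. Osgood's lemma gives $Z=0$, and then $\mathcal E=0$. Thus $\varrho=0$, $w=0$ and $\rho_1\eta=0$. Equation \eqref{u10} reduces to $\Delta\eta=0$, so $\eta=0$ in the vacuum as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The proof of \cite[Theorem 1.1]{HL} provides smooth data with $\rho_0^n\le\bar\rho$ which converge in the norms of the hypothesis and satisfy \eqref{comp} with $g_1^n,g_2^n$ bounded in $L^2$. By Lemma \ref{appr}, Proposition \ref{glob} applies to them for large $n$.

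At $t=0$ the quantities $D$, $B$ and $\|\sr\dot\te\|_2$ are bounded uniformly in $n$. Hence \eqref{sm1} holds on a fixed interval $[0,\tau]$, and we may integrate \eqref{e5} and \eqref{e7} from $t=0$. With Proposition \ref{glob}, \eqref{W} and \eqref{g7}, this gives \eqref{low} on $(0,T)$ uniformly in $n$.

Lemma \ref{high}(ii) now supplies the estimates from which the limit passage in \cite[Section 5]{HL} produces a classical solution with the stated regularity. As in the proof of Theorem \ref{th1}, this limit is a Hoff solution. By Theorem \ref{th2} it is the solution of Theorem \ref{th1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In \eqref{K} it suffices to require $\sqrt{\rho_0}(\Theta-1)\in L^2$ instead of $\Theta-1\in L^2$: replace $\Theta$ by $1$ on $\{\rho_0<1/n\}$ and let $n\to\infty$.

(i) Let $M=\|\na u_0\|_2$. We have $\|U_0\|_2\ls C_0^{1/2}$. Taking $\Theta=\te_0$ and $v\in\{0,u_0\}$ gives $K(\ell)\ls\min\{C_0^{1/2},\ell M\}+\ell C_0^{1/2}$. Thus $\NN\ls C_0^{1/2}+(C_0M^2)^{1/4}$.

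(ii) We may replace $\alpha,\beta$ by $\alpha_l,\beta_l$ at the cost of a constant. Then $\|(\alpha,\beta)\|_{L^3\cap L^\infty}+\|\na(\alpha,\beta)\|_2\ls\ve'$, so $[\rho_0-1]\ls\ve'$ and $1+\beta\ge0$. Given a splitting $\sqrt{\rho_0}(\te_0-1-\beta)=f_0+f_1$, put $\Theta=\te_0$ where $|f_0|\le|f_1|$ and $\Theta=1+\beta$ elsewhere. The temperature terms in \eqref{K} are then at most $C(\|f_0\|_{6/5}+\ell\|f_1\|_2+\ell\|\na\beta\|_2)$. The interpolation identities
\[
(L^{6/5},L^2)_{1/2,1}=L^{3/2,1},\qquad(L^2,\dot H^1)_{1/2,1}=\dot B^{1/2}_{2,1}
\]
bound the integral in \eqref{N} by $C\ve'$.

Finally, $(\alpha,u_0,\beta)$ is $O(\ve')$ in $\dot H^{1/2}\subset L^3$, and $\rho_0-1$ is $O(\ve')$ in $L^2+L^3$. So $U_0-(\alpha,u_0,\beta)$ is $O(\ve')$ in $L^{6/5}+L^2\subset H^{-1}$. The last term of \eqref{N} is bounded by the norm of $\dot H^{1/2}+H^{-1}$, and hence $\NN\ls\ve'$.
\end{proof}

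\begin{proof}[Proof of Theorem \ref{th4}]
Fix a radial $\chi\in C_c^\infty$ with $\chi(0)=1$, and let $A=\nu\log(2\bar\rho)+2R\bar\rho+1$. For a large integer $J$ put
\[
\sigma=A/J,\qquad u_0^n=\na\phi,\qquad\phi(x)=\sigma\sum_{j=n+1}^{n+J}\chi(2^jx).
\]
All estimates below are uniform in $n$. The $j$th term of $u_0^n$ has $L^2$ norm $C\sigma2^{-j/2}$ and $\dot H^1$ norm $C\sigma2^{j/2}$. Splitting the sum at $2^j\ell=1$ gives
\[
k_\infty\ls\sigma,\qquad k_1\ls A,\qquad\|u_0^n\|_{\dot B^{1/2}_{2,r}}\ls\sigma J^{1/r},\qquad\|u_0^n\|_2\ls\sigma2^{-n/2}.
\]
So the stated bounds on the data hold for large $J$.

Suppose that $\rho\le2\bar\rho$ as long as the solution exists in $[0,T_0]$. For large $J$, Proposition \ref{layer}, \eqref{g7} and Lemma \ref{high}(i) show that it exists on all of $[0,T_0]$, with
\[
\Lambda+[a]\ls\sigma,\qquad\|u(T_0)\|_{H^1}\ls\sigma,\qquad\sum_j(\Lambda+\bar\Lambda)(2^{-j}T_0)+\int_0^{T_0}g\,dt\ls1 .
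\]
In particular $\int_0^{T_0}\|\div u\|_\infty dt\ls1$, so $\rho\ge c$. Since $m\ls\sigma^{1/2}t^{-1/2}$, the last assertion of Lemma \ref{zero} gives
\[
\|\vt\|_{L^2(0,t;L^2)}\ls\sigma^{1/2}t^{1/4}\big(\bar\Lambda(t)+t^{1/2}\big).
\]
Using $\|\vt\|_\infty\ls\|\vt\|_2^{1/4}\|\na^2\te\|_2^{3/4}$ and \eqref{lay2}, we get
\[
\int_{t/2}^t\|\vt\|_\infty ds\ls\sigma^{1/8}\big(\bar\Lambda(t)+t^{1/2}\big)^{1/4}\Lambda(t)^{3/4}.
\]
Summation over dyadic $t$ yields $\int_0^{T_0}\|\vt\|_\infty dt\ls\sigma^{1/8}$.

By uniqueness the solution is radial: $u=\mathsf u(s,t)x/s$ with $s=|x|$, and $u(0,t)=0$. The momentum equation becomes $G_s=(\rho\mathsf u)_t+(\rho\mathsf u^2)_s+2\rho\mathsf u^2/s$. Integrating in $s$ gives $-G(0,t)\ge\frac d{dt}\int_0^\infty\rho\mathsf u\,ds$. At the origin, $\nu\partial_t\log\rho=-G-p$ and $p\le2R\bar\rho(1+|\vt|)$. The integral $\int_0^\infty\rho\mathsf u\,ds$ equals $-\phi(0)=-A$ at $t=0$, and is $O(\|u\|_{H^1})=O(\sigma)$ at $t=T_0$. Therefore
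\[
\nu\log\rho(0,T_0)\ge A-2R\bar\rho-C\sigma^{1/8}>\nu\log(2\bar\rho)
\]
for large $J$, a contradiction.
\end{proof}

\end{document}
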